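\documentclass[aps,prd,amssymb,nofootinbib]{revtex4-1}
\usepackage{amsmath,amsfonts}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\ve}{\varepsilon}
\newcommand{\te}{\tilde\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\usepackage{hyperref}

\begin{document}

\title{The Wheeler-DeWitt Phase Shift and the Superselection Sectors
of Isotropic Loop Quantum Cosmology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}

In the quantization of the flat, homogeneous, and isotropic universe
due to Mart\'{\i}n-Benito, Mena Marug\'an, and Olmedo, each
eigenfunction of the gravitational constraint tends to a standing
Wheeler-DeWitt (WDW) wave. The phase of this wave encodes the quantum
bounce. Its behavior at large scalar field momentum $k$, and its
dependence on the superselection sector, were known only numerically.
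We determine both analytically, in every sector and keeping the
inverse volume corrections. The phase is the sum of a universal
function $k\ln k-k+\pi/4+O(1/k)$, an explicit constant, and an
exponentially small remainder. We find the exact leading term of this
remainder. In the sector with label $\ve\neq1$ it is a known multiple
of $\tan(\pi\ve/2)\,k\,e^{-\pi k}(\ln k)^{-4/3}$, and it comes from a
branch point of the inverse triad operator. Hence all sectors describe
the same bounce to all orders in $1/k$, although the bounce determines
$\ve$ uniquely. We also obtain the amplitude of the eigenfunctions at
the minimum volume. Finally, we show that the agreement between
sectors is not uniform. Every sector with small $\ve$ has a resonance
at $k\propto\ve^{-1/3}$, and contains a physical state that stays at
the minimum volume for a time exponentially large in $k$.

\end{abstract}

\maketitle

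\section{Introduction}
\label{sec:intro}

Loop Quantum Cosmology (LQC) applies the techniques of Loop Quantum
Gravity \cite{lqg} to cosmological spacetimes \cite{lqc}. Its best
known prediction is that the big bang of a flat FRW universe with a
massless scalar field is replaced by a bounce \cite{aps,acs}. The
volume is discrete in this theory, and the Hilbert space splits into a
continuous family of superselection sectors, each supported on a
lattice. Nothing in the theory selects one of them, so it is important
to know how much the predictions depend on the choice.

The quantization of Mart\'{\i}n-Benito, Mena Marug\'an, and Olmedo
(MMO) \cite{mmo} is a natural setting for this question. Its sectors
are supported on semilattices $v=\te+4n$, with $\te\in(0,4]$ and
$n\in\mathbb N=\{0,1,\dots\}$. In each of them the eigenfunctions of
the gravitational constraint tend at large volume to exact standing
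waves of the Wheeler-DeWitt (WDW) theory. This is the basis of the
generic bounce found in Ref.~\cite{mmo}. The phase $\varphi_{\te}(k)$
of the wave, where $k$ is proportional to the scalar field momentum,
relates the contracting branch to the expanding one. On numerical
grounds it was reported \cite{mmo,mmp} that
\be\label{law}
\varphi_{\te}(k)=T(k)+c_{\te}+R_{\te}(k),\qquad
\lim_{k\to\infty}R_{\te}(k)=0,
\ee
with $T$ independent of the sector. Later studies computed the phase
analytically for the solvable model in one distinguished sector, and
numerically for the MMO operator \cite{kp,mop}. To our knowledge,
Eq.~\eqref{law} has not been proven, and the size of the remainder is
not known. Since a constant phase is unobservable, the remainder is
the only part of the scattering process that distinguishes one sector
from another.

In this work we prove Eq.~\eqref{law}, identify its terms, and obtain
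the exact leading behavior of the remainder. This behavior lies beyond
all orders of the semiclassical expansion. To reach it we treat all
sectors at once, by means of a single solution of the eigenvalue
equation that is holomorphic in the volume. A flux inequality controls
its growth in the imaginary direction. This lets us pass around the
turning point at the bounce, and it leads to a contour integral for
the difference between the phases of two sectors. The same analysis
reveals a resonance in the sectors with small minimum volume.

The paper has the following structure. Section~\ref{sec:model} recalls
the model and states the results. In Sec.~\ref{sec:jost} we construct
and estimate the holomorphic solution, and in Sec.~\ref{sec:phase} we
use it to compute the phase. The consequences for physical states are
derived in Sec.~\ref{sec:phys}. We compare with earlier work in
Sec.~\ref{sec:comp} and conclude in Sec.~\ref{sec:conc}.

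\section{The Model and Its Wheeler-DeWitt Limit}
\label{sec:model}

\subsection{The Constraint Operator}

The densitized constraint of Ref.~\cite{mmo} is
$-6\gamma^{-2}\widehat\Omega^2+8\pi G\hat p_\phi^2$, where $\gamma$ is
the Immirzi parameter. We set $\beta:=4\pi\gamma l_{\rm Pl}^2$ and
\be
w(v):=6\left[\Big(1+\frac1v\Big)^{1/3}
-\Big|1-\frac1v\Big|^{1/3}\right],\qquad v>0,
\ee
which is $6/g^2(v)$ in the notation of that work. The gravitational
part acts on the volume eigenstates as
\be\label{omega}
\widehat\Omega^2|v\rangle=-f_+(v)f_+(v+2)|v+4\rangle
+[f_+^2(v)+f_-^2(v)]|v\rangle-f_-(v)f_-(v-2)|v-4\rangle .
\ee
Here $f_+(v)=\beta[w(v)w(v+2)]^{-1/2}$, while $f_-(v)=f_+(v-2)$ for
$v>2$ and $f_-(v)=0$ for $0<v\le2$. This operator is essentially
self-adjoint on each semilattice $\te+4\mathbb N$ \cite{mmo,kale}. We
write its generalized eigenvalues as $\beta^2k^2$, with $k>0$, so that
$p_\phi^2=12\pi G\hbar^2k^2$. Positive frequency states evolve with
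$\exp(i\tau\sqrt{\widehat\Omega^2}/\beta)$, where
$\tau:=\sqrt{12\pi G}\,(\phi-\phi_0)$.

Let $\ve\in(0,2]$ be defined by $\te\in\{\ve,\ve+2\}$, and introduce
on $\ell^2(\ve+2\mathbb N)$ the Jacobi operator
\be
(Ju)(v):=\beta^{-1}[f_+(v)u(v+2)+f_-(v)u(v-2)].
\ee
Its closure, also called $J$, is self-adjoint by Carleman's criterion.
After multiplying the component at $\te+4n$ by $(-1)^n$, the operator
$\widehat\Omega^2$ becomes the restriction of $\beta^2J^2$ to
$\te+4\mathbb N$. With $u=\sqrt w\,y$, the equation $Ju=ku$ reads
\be\label{lattice}
y(v+2)+y(v-2)=k\,w(v)\,y(v),\qquad y(\ve-2):=0 .
\ee
The eigenfunction $e^{\te}_k(v)$ of $\widehat\Omega^2$ is therefore
proportional to $(-1)^n\sqrt{w(v)}\,y(v)$ at $v=\te+4n$. Following
Ref.~\cite{mmo}, we take $e_k^{\te}(\te)>0$ and write the WDW limit as
\be\label{wdw}
e^{\te}_k(v)=\frac{2r}{\sqrt{2\pi\beta v}}
\left\{\cos[k\ln v-\varphi_{\te}(k)]+o(1)\right\},\qquad v\to\infty,
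\ee
where $r>0$ reflects the normalization. This defines $\varphi_{\te}$
modulo $2\pi$. Equation~\eqref{wdw} will be recovered in
Sec.~\ref{subsec:lattice}.

\subsection{Statement of the Results}
\label{subsec:results}

For $v\geq1$ the function $w$ coincides with
\be
h(v):=6\left[\Big(1+\frac1v\Big)^{1/3}
-\Big(1-\frac1v\Big)^{1/3}\right].
\ee
With principal branches, $h$ is holomorphic and free of zeros outside
$[-1,1]$. It satisfies $h(v)=4/v+O(|v|^{-3})$ at infinity, and
$\im h(v)>0$ if $\im v<0$. We associate with it the function
\be\label{gammah}
\Gamma_h(v):=2^{-v/2}\,\Gamma\Big(1+\frac v2\Big)
\prod_{j=1}^\infty\frac{(v+2j)\,h(v+2j)}{4},\qquad
\Gamma_h(v-2)=h(v)\Gamma_h(v),
\ee
which is holomorphic and free of zeros for $\re v>-1$. We also define
\be
\kappa:=\frac{\pi}{6\cdot2^{2/3}\,\Gamma(2/3)\,\Gamma_h(1)^2}>0,
\qquad k_*(\ve):=[4h(2)]^{-1/2}\,\ve^{-1/3}.
\ee
We will prove the following three statements.

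\emph{(i) The phase.} For large $k$ and all sectors,
\be\label{phase}
\varphi_{\te}(k)=T(k)+\frac\pi4(\te-2)+R_\ve(k),\qquad
T(k)=k\ln k-k+\frac\pi4+O(k^{-1}),
\ee
where $T$ does not depend on the sector and $R_2=0$. For fixed $\ve$
and $k\to\infty$,
\begin{align}
R_\ve(k)&=\kappa\,\frac{k\,e^{-\pi k}}{(\ln k)^{4/3}}
\left[\frac\pi3\tan\frac{\pi\ve}2+O\big((\ln k)^{-1/3}\big)\right],
\qquad\ve\neq1,\label{Rgen}\\
R_1(k)&=-\kappa\,\frac{k\,e^{-\pi k}}{(\ln k)^{1/3}}
\left[2+O\big((\ln k)^{-1/3}\big)\right].\label{Rone}
\end{align}

\emph{(ii) The amplitude at the minimum volume.} For fixed $\te$ and
$k\to\infty$,
\be\label{ampl}
e_k^{\te}(\te)=\frac{r\,k^{(\te-1)/2}e^{-\pi k/2}}
{\sqrt{\beta\,w(\te)}\;\Gamma_h(\te)}\,[1+O(k^{-1})].
\ee

\emph{(iii) Uniformity and resonance.} There are constants $k_0$ and
$C$, independent of $\ve$, such that for $k\ge k_0$
\be\label{unif}
|R_\ve(k)|\le Ck^2e^{-\pi k}\ \text{ if }k\ge2k_*(\ve),\qquad
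|R_\ve(k)-\pi|\le Ck^2e^{-\pi k}\ \text{ if }k\le k_*(\ve)/2 .
\ee
For every sufficiently small $\ve$ there is a value
$k_\ve=k_*(\ve)+O(1)$ at which
$R_\ve=\pi/2+O(k_\ve^2e^{-\pi k_\ve})$. The physical state with
initial data $|v=\ve\rangle$ is then found at $v=\ve$ with probability
at least $1-Ck_\ve^{-2}\ln k_\ve$ at all times
\be\label{life}
|\tau|\le k_\ve^{-3}\,e^{\pi k_\ve/2}.
\ee

From now on $k$ is large unless we say otherwise. The letter $C$
denotes constants that may change from line to line. These constants,
and those implicit in $O(\cdot)$, do not depend on $k$ or $v$. They do
not depend on $\ve$ either, except when $\ve$ is declared fixed. We
write $a\asymp b$ if $a/b$ lies between two positive constants of this
kind, and $f^*(v):=\overline{f(\bar v)}$.

\section{The Eigenvalue Equation at Complex Volume}
\label{sec:jost}

Since $w$ and $h$ can differ only at the first point of the
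semilattice, we study the equation
\be\label{main}
F(v+2)+F(v-2)=c(v)F(v),\qquad c(v):=k\,h(v),
\ee
for complex $v$. Its turning point, which corresponds to the bounce,
lies near $v=2k$. Throughout this section $\xi:=v/(2k)$ and
$s:=\sqrt{1-\xi^2}$.

\subsection{The Jost Solution}
\label{subsec:jost}

Let us show that, for each $k>0$, Eq.~\eqref{main} has a solution $F$
that is holomorphic outside $(-\infty,-1]$, is continuous in $k$, and
satisfies
\be\label{jost}
F(v)=e^{-i\pi v/4}\,v^{ik}\,[1+o(1)]\qquad
(\re v\to\infty,\ \im v\text{ bounded}).
\ee
We use the standard method of a Volterra equation built on a WKB
ansatz \cite{yaf,ger}. Define $p:=i\arccos(1/\xi)$ and
\be\label{F0}
P(v):=\frac v2\,p-ik\ln\Big[\frac v2\big(1+\sqrt{1-\xi^{-2}}\big)\Big]
+ik,\qquad F_0(v):=(1-\xi^{-2})^{-1/4}e^{-P(v)}.
\ee
Then $2\cosh p=4k/v$, $-i\sinh p=\sqrt{1-\xi^{-2}}$, and $P'=p/2$. The
function $F_0$ has the behavior \eqref{jost}. In addition to
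Eq.~\eqref{jost} we will obtain, for large $k$,
\be\label{far}
F(v)=F_0(v)[1+O(k^{-1})]\quad\text{in}\quad
\mathcal D:=\Big\{\re v\ge0,\ \im v\le-\frac k{10}\Big\}\cup
\Big\{\re v\ge\frac{21k}{10},\ \im v\le0\Big\}.
\ee

In $\mathcal D$ the functions $p$ and $\alpha:=-\frac12\ln(-i\sinh p)$
are bounded, and their derivatives of order $j\geq1$ are
$O(k|v|^{-j-1})$. Taylor's formula gives
$F_0(v\pm2)/F_0(v)=e^{\mp p}[1-p'\pm2\alpha'+O(k|v|^{-3})]$. Since
$2\alpha'\sinh p=-p'\cosh p$, the first order terms cancel in the sum,
and
\be
\rho(v):=\frac{F_0(v+2)+F_0(v-2)}{F_0(v)}-c(v)=O(k|v|^{-3}).
\ee
The function $F=F_0U$ solves Eq.~\eqref{main} if
\be\label{volterra}
U(v)=1-\sum_{x>v}\mathcal K(v,x)\rho(x)U(x),\qquad
\mathcal K(v,x):=F_0(x)^2\sum_{v\le u<x}\frac1{F_0(u)F_0(u+2)},
\ee
where the sums run over $v+2\mathbb N$, ordered from left to right.
Expanding around $u+1$ we find
\be
\frac1{F_0(u)F_0(u+2)}=-\frac i2\left[e^{2P(u+2)}-e^{2P(u)}\right]
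+O\big(k|u|^{-3}|e^{2P(u+2)}|\big).
\ee
The first term telescopes. Moreover $\re p\ge0$ in $\mathcal D$, so
$|e^{2P}|$ does not decrease towards the right. Hence
$|\mathcal K|\le C$. Iteration of Eq.~\eqref{volterra} then converges
and gives $U=1+O(k|v|^{-2})$, which implies Eq.~\eqref{far}.

For any fixed $k>0$, the same argument works in each half-strip
$\re v\ge3k+3$, $|\im v|\le\text{const}$, because $\re P$ is bounded
there. The convergence is locally uniform in $v$ and $k$. This defines
$F$ in a right half-plane, and Eq.~\eqref{main} continues it to the
left. The two constructions agree, since they solve the same Volterra
equation at large $\re v$.

\subsection{Wronskian and Flux Inequality}

The function $F^*$ also solves Eq.~\eqref{main}. The Wronskian of $F$
and $F^*$ has period two, so it can be evaluated with
Eq.~\eqref{jost}:
\be\label{wr}
F(v)F^*(v-2)-F(v-2)F^*(v)=-2i .
\ee
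We now prove that, for $\im v\le0$ and $v\notin(-\infty,-1]$,
\be\label{flux}
|F(\bar v)|=|F^*(v)|\le e^{\pi|\im v|/2}\,|F(v)|,\qquad F(v)\neq0 .
\ee
On $v+2\mathbb N$ consider the solution
$Z(u):=F^*(v)F(u)-F(v)F^*(u)$ and its flux
$j(u):=\im[\overline{Z(u)}Z(u+2)]$. We have $j(v)=0$ because $Z(v)=0$.
By Eq.~\eqref{main}, $j(u)-j(u-2)=\im c(u)\,|Z(u)|^2\ge0$. On the
other hand, Eq.~\eqref{jost} gives
\be
\lim_{\re u\to\infty}j(u)=|F(v)|^2e^{\pi|\im v|/2}
-|F^*(v)|^2e^{-\pi|\im v|/2}.
\ee
This limit cannot be negative, which is the desired inequality. A zero
of $F$ would then be a zero of $F^*$, in contradiction with
Eq.~\eqref{wr}.

As a first application we obtain a rough bound across the turning
point. With $H:=k/10+1$,
\be\label{rough}
|F(v)|\le Ce^{2k/5}\qquad\text{for}\quad\re v\ge9k/5,\quad|\im v|\le H.
\ee
Indeed, $\re P$ vanishes for real $v>2k$ and increases downwards,
because $\im p\ge0$. Thus $|F|\le C$ for $\re v\ge21k/10$ and
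$\im v\le0$. By Eq.~\eqref{flux}, $|F|\le Ce^{\pi k/20}$ for
$\re v\ge21k/10$ and $|\im v|\le H$. To reach $\re v=9k/5$ we apply
Eq.~\eqref{main} at most $3k/20+2$ times, with $|c|\le3$. Each step
increases the bound by at most a factor of four, and
$(\pi+3\ln4)/20<2/5$.

\subsection{Nearly Periodic Functions}
\label{subsec:periodic}

Let $f$ be holomorphic on the closed rectangle $a-2\le\re u\le a$,
$t_1\le\im u\le t_2$, and write $\Delta f(u):=f(u)-f(u-2)$. For
interior points $z$ and $z'$ define
\be
K_{z,z'}(u):=\cot\frac{\pi(u-z)}2-\cot\frac{\pi(u-z')}2 .
\ee
This kernel has period two. Kernels of this type are a standard tool
for difference equations in the complex plane \cite{fk}. The residue
theorem gives
\be\label{cauchy}
f(z)-f(z')=\frac1{4i}\int_{a+it_1}^{a+it_2}\Delta f\,K_{z,z'}\,du
+\frac1{4i}\left(\int_{\rm bottom}-\int_{\rm top}\right)
f\,K_{z,z'}\,du ,
\ee
with both horizontal sides run from left to right. The integral of
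$K_{z,z'}$ over either of them vanishes, as one sees by moving it to
infinity. Only the oscillation ${\rm osc}_j f$ of $f$ on the side
$\im u=t_j$ therefore matters. We now differentiate in $z$. For
$\re z=a-1$ and $t_1+1\le\im z\le t_2-1$ this yields
\be\label{deriv}
|f'(z)|\le C\int_{t_1}^{t_2}|\Delta f(a+it)|\,e^{-\pi|t-\im z|}dt
+C\sum_{j=1,2}e^{-\pi|t_j-\im z|}\,{\rm osc}_jf .
\ee
The decay rate $\pi$ exceeds the growth rate $\pi/2$ allowed by
Eq.~\eqref{flux}. We will use this fact twice.

\subsection{The Solution at Small Volume}
\label{subsec:small}

Let $m(\xi):=\xi\ln[(1+s)/2]+\arcsin\xi-\xi$. This function is odd,
with $m'=\ln[(1+s)/2]$ and $m=O(\xi^3)$. Define
\be
W(v):=k^{-v/2}\,\Gamma_h(v)\,s^{-1/2}e^{-km(\xi)},\qquad
A:=\frac{e^{\pi k/2+iT_0}}{\sqrt{2\pi k}},\qquad
T_0:=k\ln k-k+\frac\pi4 .
\ee
Note that $W^*=W$. The aim of this subsection is to prove that
\be\label{inner}
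\Pi(v):=\frac{F(v)}{A\,W(v)}=1+O(k^{-1})\qquad\text{for}\quad
-1<\re v\le6,\quad-H\le\im v\le H/3 .
\ee
We work in the rectangle $\mathcal S:=\{-1<\re v\le6,\ |\im v|\le H\}$.
Since $m$ is imaginary on the imaginary axis, $|e^{-km}|\asymp1$ in
$\mathcal S$. Stirling's formula then gives
\be\label{Wlow}
|AW(v)|\ge C^{-1}k^{-7/2}e^{\pi k/2-\pi|\im v|/4},\qquad
v\in\mathcal S .
\ee

We begin with the bottom of $\mathcal S$. For $\re v\ge0$ and
$\im v<0$ we have $p=\ln[(1+s)/\xi]$ and $\sqrt{1-\xi^{-2}}=-is/\xi$,
so that Eq.~\eqref{F0} becomes
\be\label{F0low}
F_0(v)=e^{\pi k/2+iT_0}\,\xi^{1/2}s^{-1/2}
\exp\left\{-k\left[\xi\ln\frac2\xi+\xi+m(\xi)\right]\right\}.
\ee
The product in Eq.~\eqref{gammah} is $1+O(|v|^{-1})$ in this region.
Stirling's formula and Eq.~\eqref{far} thus imply
\be\label{bottom}
\Pi(v)=1+O(k^{-1})\qquad\text{for}\quad0\le\re v\le6,\quad
-H\le\im v\le1-H .
\ee
By Eq.~\eqref{flux}, $|\Pi|\le Ce^{\pi H/2}$ in the reflected layer at
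the top of $\mathcal S$.

Next we show that $\Pi$ is nearly periodic:
\be\label{dPi}
|\Delta\Pi(v)|\le Ck^{-2}|\Pi(v)|+e^{-k}\qquad
\text{for}\quad v\in\mathcal S,\quad\re v>1 .
\ee
Write $q(v):=W(v-2)/W(v)=c(v)b(v)$. For $\re v>1$ and $|v|\le k/2$ we
have $1/[h(v)h(v+2)]=v(v+2)/16+O(1)$, and Taylor's formula gives
\be
b(v)=\frac{1+s}2-\frac{\xi}{4ks^2}+O(k^{-2}),\qquad
\frac1{c(v)c(v+2)b(v+2)}=\frac{1-s}2+\frac{\xi}{4ks^2}+O(k^{-2}).
\ee
Adding these expressions,
\be\label{ric}
q(v)+\frac1{q(v+2)}=c(v)[1+O(k^{-2})].
\ee
Now fix $v$ as in Eq.~\eqref{dPi} and let $N:=\lceil9k/10\rceil$. For
$0\le j\le N$ we have $|c(v+2j)|\ge2$. The continued fraction
\be
q_N:=c(v+2N),\qquad q_j:=c(v+2j)-1/q_{j+1}
\ee
therefore satisfies $|q_j|\ge1$. Put $E_j:=F(v+2j-2)-q_jF(v+2j)$.
Equation~\eqref{main} gives $E_N=-F(v+2N+2)$ and
$E_j=E_{j+1}/q_{j+1}$. By Eq.~\eqref{rough},
\be\label{cf}
|F(v+2j-2)-q_jF(v+2j)|\le Ce^{2k/5},\qquad0\le j\le N .
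\ee
For $j\le k/8$ we have $|q(v+2j+2)|\ge2$ and $|c(v+2j)|\le C|c(v)|$.
By Eq.~\eqref{ric}, the differences $\delta_j:=|q_j-q(v+2j)|$ obey
$\delta_j\le Ck^{-2}|c(v)|+\delta_{j+1}/2$ in this range. They are
bounded at its upper end, and so $q_0=q(v)[1+O(k^{-2})]$. We divide
Eq.~\eqref{cf} with $j=0$ by $AW(v-2)$ and use Eq.~\eqref{Wlow}. Since
$\pi/2-\pi/40-2/5>1$, we arrive at Eq.~\eqref{dPi}.

Finally, introduce the weight
$\varpi(t):=\max\{1,e^{3\pi(t-H/3)/4}\}$, and let $M$ be the supremum
of $|\Pi(v)|/\varpi(\im v)$ in $\mathcal S$. It is finite for each
$k$. For $2\le\re z\le4$ and $t=\im z\in[1-H,H-1]$,
Eqs.~\eqref{deriv}, \eqref{bottom}, and \eqref{dPi} give
\be
|\Pi'(z)|\le C(1+M)k^{-2}\varpi(t)+Ck^{-1}e^{-\pi(t+H)}
+Ce^{\pi(t-H/2)} .
\ee
We integrate upwards from $t=1-H$ and obtain
\be\label{Pibound}
|\Pi(z)-1|\le C(1+M)k^{-1}\varpi(t)+Ce^{\pi(t-H/2)} .
\ee
The last term is at most $C\varpi(t)$, and the same bound holds for
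$|\Pi|$ in the top and bottom layers. Hence
$|\Pi|\le C(1+M/k)\varpi$ for $2\le\re v\le4$. At most two
applications of Eq.~\eqref{dPi} extend this estimate to all of
$\mathcal S$. Thus $M\le C(1+M/k)$, and $M$ is bounded.
Equation~\eqref{inner} now follows from Eqs.~\eqref{bottom},
\eqref{dPi}, and \eqref{Pibound}.

We also record a lower bound on a whole half-strip:
\be\label{Flow}
|F(v)|\ge k^{-4}e^{\pi k/2-\pi|\im v|/4}\qquad\text{for}\quad
0\le\re v\le6,\quad\im v\le0 .
\ee
For $\im v\ge-H$ it follows from Eqs.~\eqref{inner} and \eqref{Wlow}.
For $\im v\le-H$ it follows from Eq.~\eqref{far}, because
Eq.~\eqref{F0low} gives $|F_0|\asymp e^{\pi k/2-\pi|v|/4}$ on the
imaginary axis and $P'$ is bounded in $\mathcal D$.

\section{Characterization of the Phase Shift}
\label{sec:phase}

\subsection{The Phase of the Jost Solution}

Let $Y:=k^{1/4}$. In the region $-1<\re v\le6$, $|\im v|\le Y+1$,
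Eq.~\eqref{inner} simplifies to
\be\label{inner2}
F(v)=A\,k^{-v/2}\,\Gamma_h(v)\,[1+O(k^{-1})].
\ee
There we can write $F=Be^{i\Theta}$ and $F^*=Be^{-i\Theta}$, with the
holomorphic functions
\be\label{Theta}
B:=|A|\,W\sqrt{\Pi\,\Pi^*},\qquad
\Theta:=T_0+\frac{\ln\Pi-\ln\Pi^*}{2i}=T_0+O(k^{-1}).
\ee
On the real axis they are the modulus and the phase of $F$. Let
$\chi:=-\Delta\Theta$. The Wronskian \eqref{wr} says that
$\sin\chi(v)=1/[B(v)B(v-2)]$. Since $\chi=O(k^{-1})$, we get for
$\re v>1$
\be\label{chi}
\chi(v)=2\pi e^{-\pi k}k^vD(v)[1+O(k^{-1})],\qquad
D(v):=\frac1{h(v)\Gamma_h(v)^2}.
\ee
The function $D$ does not depend on $k$. By Stirling's formula,
$|D(v)|\le Ce^{\pi|\im v|/2}$ for $1/2\le\re v\le6$ off the cut of
$h$.

Equation~\eqref{chi} only compares points of the same lattice. To
compare different lattices we must control the periodic part of
$\Theta$. Let $\eta:=k^8e^{-\pi k}$, and let $\mu(t)=\mu(-t)$ be the
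maximum of $|\Theta'|$ on the segment $2\le\re z\le4$, $\im z=t$. By
Eq.~\eqref{chi}, the oscillation of $\Theta$ on $-1<\re v\le6$ at
height $t$ is at most $2\mu(t)+C\eta e^{\pi|t|/2}$. We apply
Eq.~\eqref{deriv} to $\Theta$, with $t_1=-Y$ and $t_2=Y$, and find
\be\label{mu0}
\mu(0)\le C\eta+Ce^{-\pi Y}\mu(Y).
\ee
Consider now $Q:=F^*/F$. By Eq.~\eqref{flux}, it is holomorphic for
$\im v\le0$ and $\re v>-1$, with $|Q|\le e^{\pi|\im v|/2}$. By
Eqs.~\eqref{wr} and \eqref{Flow}, for $2\le\re v\le6$ and $\im v\le0$,
\be
|\Delta Q(v)|=\frac2{|F(v)F(v-2)|}\le2\eta\,e^{\pi|\im v|/2}.
\ee
We apply Eq.~\eqref{deriv} to $Q$ at $\im z=-Y$, with $t_2=0$ and
$t_1\to-\infty$. The bottom side disappears in this limit. Where
$\Theta$ is defined we have $Q=e^{-2i\Theta}$ and $|Q|\asymp1$, so
\be\label{muY}
\mu(Y)\le C\eta\,e^{\pi Y/2}+Ce^{-\pi Y}\mu(0).
\ee
Equations~\eqref{mu0} and \eqref{muY} together give $\mu(0)\le C\eta$
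and $\mu(Y)\le C\eta e^{\pi Y/2}$.

We can now use the identity \eqref{cauchy} for $\Theta$, with
$a\in(1,2)$, real $z\in(a-2,a)$, $z'=0$, and $-t_1=t_2=Y$. The
horizontal sides contribute $O(\eta e^{-\pi Y/2})=O(e^{-\pi k})$. On
the vertical side we insert Eq.~\eqref{chi}. The kernel decays there
as $e^{-\pi|\im u|}$, so the integral can be extended to infinity. The
result is
\be\label{master}
\Theta(z)-\Theta(0)=-\pi^2e^{-\pi k}I(z)+O(k^{a-1}e^{-\pi k}),\qquad
I(z):=\frac1{2\pi i}\int_{a-i\infty}^{a+i\infty}
k^uD(u)K_{z,0}(u)\,du .
\ee
For given $a$, the error is uniform for $z$ in compact subsets of
$(a-2,a)$, and $I=O(k^a)$ on such sets. Let us take $a=7/4$ for
$z\in[0,3/2]$ and $a=5/4$ for $z\in[-1/2,0]$. For $z\in(-1,-1/2)$ we
use $\Theta(z)=\Theta(z+2)+\chi(z+2)$. In this way,
\be\label{Thetaunif}
|\Theta(z)-\Theta(0)|\le Ck^{7/4}e^{-\pi k},\qquad-1<z\le1 .
\ee

\subsection{Generalized Eigenfunctions}
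\label{subsec:lattice}

Let us return to the semilattice $\ve+2\mathbb N$. For any $k>0$,
Eq.~\eqref{wr} gives $\im[\overline{F(\ve)}F(\ve+2)]=-1$. We define
\be\label{Feps}
F_\ve:=k\,w(\ve)F(\ve)-F(\ve+2)
=F(\ve)\left[d+\frac{i}{|F(\ve)|^2}\right],\qquad
d:=k\,w(\ve)-\re\frac{F(\ve+2)}{F(\ve)} .
\ee
In particular $F_\ve\neq0$. The function
\be\label{y}
y(v):=-\frac{\im[F(v)\overline{F_\ve}]}{|F_\ve|},\qquad
v\in\ve+2\mathbb N,
\ee
satisfies $y(\ve)=1/|F_\ve|$ and $y(\ve+2)=kw(\ve)y(\ve)$, both
positive. It therefore solves Eq.~\eqref{lattice}. If $\vartheta_\ve$
is the phase of $F_\ve$, Eq.~\eqref{jost} gives
$y(v)=-\sin(k\ln v-\pi v/4-\vartheta_\ve)+o(1)$. Since $w(v)\sim4/v$,
we recover Eq.~\eqref{wdw} with
\be\label{efun}
e_k^{\te}(v)=\frac{(-1)^nr}{\sqrt{2\pi\beta}}\sqrt{w(v)}\,y(v)
\quad(v=\te+4n),\qquad
\varphi_{\te}=\vartheta_\ve+\frac\pi4(\te-2).
\ee
For $\ve>1$ we have $F_\ve=F(\ve-2)$. For large $k$ we may thus choose
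\be\label{vartheta}
\vartheta_\ve=\begin{cases}
\Theta(\ve-2),&1<\ve\le2,\\
\Theta(\ve)+\operatorname{arccot}\big(|F(\ve)|^2d\big),&0<\ve\le1,
\end{cases}
\ee
with $\operatorname{arccot}$ taking values in $(0,\pi)$. Setting
\be
T:=\Theta(0),\qquad R_\ve:=\vartheta_\ve-\Theta(0),
\ee
we obtain Eq.~\eqref{phase} from Eqs.~\eqref{Theta} and \eqref{efun}.

Equation~\eqref{inner2} gives, uniformly in $\ve$,
\be\label{dF}
|F(\ve)|^2=\frac{e^{\pi k}\,\Gamma_h(\ve)^2}{2\pi k^{1+\ve}}
[1+O(k^{-1})],\qquad
d=k\,w(\ve)-\frac{1+O(k^{-1})}{k\,h(\ve+2)} .
\ee
For fixed $\ve$ it follows that $|F_\ve|=kw(\ve)|F(\ve)|[1+O(k^{-2})]$.
Hence $y(\te)=[1+O(k^{-1})]/(kw(\te)|F(\te)|)$ for both $\te=\ve$ and
$\te=\ve+2$. Together with Eqs.~\eqref{inner2} and \eqref{efun}, this
proves statement (ii). It also follows that, for fixed $\ve\le1$,
\be\label{jump}
\vartheta_\ve-\Theta(\ve)=
\frac{2\pi k^\ve e^{-\pi k}}{w(\ve)\Gamma_h(\ve)^2}\,[1+O(k^{-1})].
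\ee

\subsection{Dependence on the Sector}

We now fix $\ve\in(0,2)$ and evaluate $I(z)$ as $L:=\ln k\to\infty$.
If $\ve\le1$ we take $z=\ve$ and $a=3/2$. If $\ve>1$ we take $z=\ve-2$
and $a=(1+\ve)/2$. In both cases the error in Eq.~\eqref{master} is
$O(k^{1/2}e^{-\pi k})$.

Choose $\nu\in(0,1/2)$, with $1-\nu>\ve$ if $\ve<1$. In the strip
$1-\nu\le\re u\le a$, the integrand is singular only on the cut
$[1-\nu,1]$ of $h$. We move the contour to $\re u=1-\nu$, where it
contributes $O(k^{1-\nu})$. What remains is a loop around the cut,
which we form with its two banks and a circle of radius $1/L$ around
$u=1$. Since $\Gamma_h$ is holomorphic at this point,
\be
D(u)=D(1)\left[1+2^{-1/3}(u-1)^{1/3}+O(|u-1|^{2/3})\right],\qquad
D(1)=\frac1{6\cdot2^{1/3}\,\Gamma_h(1)^2}.
\ee
By Hankel's formula, the loop integral of $k^u(u-1)^\sigma/(2\pi i)$
equals $kL^{-1-\sigma}/\Gamma(-\sigma)+O(k^{1-\nu})$. A term of size
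$O(|u-1|^\sigma)$ contributes $O(kL^{-1-\sigma})$.

Suppose first that $\ve\neq1$. The kernel is regular at $u=1$, with
$K_{z,0}(1)=\tan(\pi\ve/2)$. The constant term of the integrand gives
no contribution at leading order, because $1/\Gamma(0)=0$. Using
$\Gamma(-1/3)=-3\Gamma(2/3)$,
\be
I(z)=-\frac{2^{-1/3}D(1)}{3\,\Gamma(2/3)}\,\frac{k}{L^{4/3}}
\left[\tan\frac{\pi\ve}2+O(L^{-1/3})\right].
\ee
For $\ve<1$ the extra term \eqref{jump} is smaller by a power of $k$.
Since $\kappa=2^{-1/3}\pi D(1)/\Gamma(2/3)$, we obtain
Eq.~\eqref{Rgen}.

If $\ve=1$, then $K_{1,0}(u)=2/[\pi(u-1)]+O(|u-1|)$, and
\be
I(1)=\frac2\pi\,kD(1)\left[1+\frac{2^{-1/3}}{\Gamma(2/3)}L^{-1/3}
+O(L^{-2/3})\right].
\ee
The first term contributes $-2\pi kD(1)e^{-\pi k}$ to $R_1$, which
cancels the leading term of Eq.~\eqref{jump}. The second term gives
Eq.~\eqref{Rone}. This completes the proof of statement (i).

\subsection{Sectors with Small Minimum Volume}
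\label{subsec:res}

For $\ve>1$ and large $k$, only the first case of Eq.~\eqref{unif}
occurs, and it follows from Eq.~\eqref{Thetaunif}. For $\ve\le1$ we
must also estimate the $\operatorname{arccot}$ in
Eq.~\eqref{vartheta}. The binomial series gives
\be
w(\ve)\ge4\ve^{2/3},\qquad w(\ve)=4\ve^{2/3}[1+O(\ve^2)].
\ee
The two terms of $d$ in Eq.~\eqref{dF} can therefore compete when
$\ve$ is small.

Let $k\ge2k_*(\ve)$. Then $k^2w(\ve)\ge4/h(2)$, and
$h(\ve+2)\ge h(3)>h(2)/2$. Hence $d\ge kw(\ve)/3$, and the
$\operatorname{arccot}$ is at most $Ck^\ve\ve^{-2/3}e^{-\pi k}$. The
factor $k^\ve\ve^{-2/3}$ is convex in $\ve$, so it is largest at an
end of the allowed interval $[h(2)k^2]^{-3/2}\le\ve\le1$. It is thus
$O(k^2)$.

Let now $k\le k_*(\ve)/2$. Then $\ve=O(k^{-3})$ and $d\le-1/(Ck)$. The
$\operatorname{arccot}$ differs from $\pi$ by at most
$Ck/|F(\ve)|^2=O(k^2e^{-\pi k})$. Together with Eq.~\eqref{Thetaunif},
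these two estimates prove Eq.~\eqref{unif}.

For small $\ve$, the continuous function $d$ changes sign between
$k_*/2$ and $2k_*$. Let $k_\ve$ be one of its zeros in this interval.
Equation~\eqref{dF} gives $k_\ve^2/k_*^2=1+O(k_\ve^{-1})$, that is,
$k_\ve=k_*+O(1)$. At this point the $\operatorname{arccot}$ equals
$\pi/2$, so $R_\ve=\pi/2+O(k_\ve^2e^{-\pi k_\ve})$. Only the last claim
of statement (iii) is left, and we prove it in
Sec.~\ref{subsec:life}.

\section{Physical States}
\label{sec:phys}

\subsection{The Bounce in Different Sectors}

By Eq.~\eqref{wdw}, the spectral profiles of the two WDW components of
a physical state differ by the factor
$S_{\te}(k):=e^{2i\varphi_{\te}(k)}$. This factor, or its conjugate
depending on conventions, is the scattering matrix of the bounce
\cite{kp}. For two sectors, Eq.~\eqref{phase} gives
\be
\left|e^{-i\pi\te/2}S_{\te}(k)-e^{-i\pi\te'/2}S_{\te'}(k)\right|
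=2\left|\sin[R_\ve(k)-R_{\ve'}(k)]\right| .
\ee
Fix the two sectors, and take any normalized contracting WDW state
supported in $k\ge k_1$. The two expanding states that it produces
differ, up to a global phase, by $O(k_1e^{-\pi k_1})$ in norm. No
assumption of semiclassicality is involved.

Nevertheless, the bounce identifies $\ve$. Suppose that
$S_{\te}/S_{\te'}$ is constant for large $k$. Since both remainders
tend to zero, they must coincide for large $k$. The function
$\tan(\pi\ve/2)$ is injective on $(0,2]\setminus\{1\}$, and $R_1$ has
a different order from all the other remainders. Equations
\eqref{Rgen} and \eqref{Rone} then force $\ve=\ve'$. Conversely,
Eq.~\eqref{efun} shows that $S_{\ve+2}=-S_\ve$ for all $k$. Two sectors
thus have the same scattering matrix, up to a global phase, if and
only if their labels agree modulo two.

\subsection{Long-Lived States at the Minimum Volume}
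\label{subsec:life}

Let $\ve$ be small and $k=k_\ve$. Since $d=0$, Eq.~\eqref{Feps} gives
$y(\ve)=|F(\ve)|$. The eigenfunction is now exponentially enhanced at
the minimum volume, in contrast with Eq.~\eqref{ampl}. Let $V$ be the
first point of $\ve+2\mathbb N$ beyond $21k/10$. We define
$\psi:=\sqrt w\,y$ for $v\le V$ and $\psi:=0$ for $v>V$.

By Eq.~\eqref{y}, $|y|\le|F|$, and we saw that $|F|\le C$ for real
$v\ge21k/10$. The vector $(J-k)\psi$ is supported at $V$ and $V+2$,
where $f_\pm/\beta\asymp k$ and $w\asymp1/k$. On the other hand,
$w(\ve)\asymp k^{-2}$. With Eq.~\eqref{dF}, we conclude that
\be\label{quasi}
\|(J-k)\psi\|\le Ck^{1/2},\qquad
\psi(\ve)\asymp k^{-1}|F(\ve)|\asymp k^{-3/2}e^{\pi k/2}.
\ee

Let us bound the tail of $\psi$. We use Eq.~\eqref{cf} with $v=\ve+4$.
Since $|q_j|\ge1$, each step to the right increases $|F|$ by at most
$Ce^{2k/5}$. Beyond $9k/5$ we use Eq.~\eqref{rough}. For
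$\ve+4\le v\le V$ this gives
$|F(v)|\le|F(\ve+4)|+Cke^{2k/5}\le Ck^{-2}|F(\ve)|$. Consequently,
\be\label{tail}
\sum_{v\ge\ve+4}\psi(v)^2\le Ck^{-4}|F(\ve)|^2\ln k
\le C\,\psi(\ve)^2\,k^{-2}\ln k .
\ee

Let $\psi_0$ be the restriction of $\psi/\psi(\ve)$ to
$\ve+4\mathbb N$. The projection on this semilattice commutes with
$J^2$, and hence with $|J|$. Also, $||x|-k|\le|x-k|$ for real $x$.
Equations~\eqref{quasi} and \eqref{tail} therefore imply
\be
\|(|J|-k)\psi_0\|\le Ck^2e^{-\pi k/2},\qquad
\|\psi_0-|\ve\rangle\|\le Ck^{-1}\sqrt{\ln k}.
\ee
By the spectral theorem and the triangle inequality,
\be
\left\|e^{i\tau|J|}|\ve\rangle-e^{i\tau k}|\ve\rangle\right\|
\le Ck^{-1}\sqrt{\ln k}+C|\tau|\,k^2e^{-\pi k/2}.
\ee
Up to the signs $(-1)^n$, the operator $e^{i\tau|J|}$ is the physical
evolution in the sector $\te=\ve$. For the times \eqref{life}, the
probability of finding any volume other than $\ve$ is thus
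$O(k^{-2}\ln k)$. This finishes the proof of statement (iii). Note
that the state has a large momentum, since
$\langle\ve|J^2|\ve\rangle=1/[w(\ve)w(\ve+2)]=k^2[1+O(k^{-1})]$.

\section{Discussion and Comparison with Previous Work}
\label{sec:comp}

The existence of the WDW limit was established in Ref.~\cite{mmp}, and
its standing wave form was used in Ref.~\cite{mmo} to explain the
bounce. Both works support the decomposition \eqref{law} numerically.
Statement (i) proves it, with $c_{\te}=\pi(\te-2)/4$, and replaces
$R\to0$ with an asymptotic equality. Statement (ii) gives, at large
$k$ and in terms of the WDW amplitude, the initial datum from which
Ref.~\cite{mmo} generates each eigenfunction.

Kami\'nski and Paw{\l}owski \cite{kp} developed the scattering picture
of the bounce and estimated the convergence to the WDW limit. They
worked in the sector supported on multiples of four. They derived the
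large $k$ behavior of the phase for the solvable model of
Ref.~\cite{acs}, and studied the other prescriptions numerically.
Craig \cite{craig} analyzed the eigenfunctions of the solvable model
in the same sector, including their exponential suppression below the
bounce. These analytical results rest on the solvability of the model
and on that particular lattice. Ours cover the operator with inverse
volume corrections on every lattice.

Different prescriptions and sectors were compared numerically in
Ref.~\cite{mop}. The dependence on the sector also matters for the
proposal to integrate over all sectors \cite{bpv}, which Kozicki and
Paw{\l}owski have recently tested numerically for a negative
cosmological constant \cite{koz}. For the flat MMO model without
cosmological constant, our results give the exact size of this
dependence in the scattering matrix. They also show that an estimate
uniform in the sector must exclude the values $\ve\asymp k^{-3}$.

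Both effects are due to the inverse triad operator. In
Eq.~\eqref{Rgen}, the factor $e^{-\pi k}$ is the square of the
tunneling amplitude from the bounce down to small volumes. The factor
$k$ is $k^u$ at the branch point $u=1$, and the power $-4/3$ of the
logarithm is fixed by the cube root at that point. If $h$ were
replaced with $4/v$, the function $D$ would be entire and this term
would be absent. The resonance appears because $w$ vanishes as
$v\to0$, which couples the two lowest points of $\ve+2\mathbb N$ very
strongly. It does not contradict the generic bounce in a given sector.
It shows, however, that a state with large $p_\phi$ need not turn
around near $v=2k$, and can instead remain at the minimum volume for a
very long time.

On the mathematical side, Jost solutions and WKB approximations for
three-term recurrences are well developed \cite{yaf,ger}. The
continuation of WKB asymptotics along horizontal lines, and the
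analysis of periodic coefficients through their behavior in the
imaginary direction, belong to the complex WKB method of Buslaev,
Fedotov, and Klopp \cite{bf,fk}. We have borrowed these ideas, but no
theorem from those works is needed. The additional ingredient is the
use of the flux inequality \eqref{flux} together with
Eq.~\eqref{deriv}. It avoids a matching at the turning point and gives
errors smaller than $ke^{-\pi k}$ by a power of $k$ in
Eq.~\eqref{master}.

\section{Conclusion}
\label{sec:conc}

We have determined the standing wave that describes the bounce in the
MMO quantization, at large scalar field momentum and in all
superselection sectors. Apart from an explicit constant, its phase is
independent of the sector to all orders in $1/k$. The first difference
is given by Eqs.~\eqref{Rgen} and \eqref{Rone}, and it suffices to
recover the sector label modulo two. The agreement between sectors
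holds uniformly, except in a window around $k\propto\ve^{-1/3}$. There
the phase changes by $\pi$, and the universe can stay at its minimum
volume for an exponentially long time.

These results are asymptotic in $k$, and we have not computed the
constants in the error terms. For the resonance we have proven a lower
bound on the lifetime, but we have not determined its line shape. It
would be interesting to know whether the long-lived states persist in
the presence of a scalar field potential or of spatial curvature.

\begin{thebibliography}{99}
\bibitem{lqg} T. Thiemann, {\it Modern Canonical Quantum General
Relativity} (Cambridge University Press, Cambridge, England, 2007).
\bibitem{lqc} A. Ashtekar and P. Singh, Classical Quantum Gravity
{\bf 28}, 213001 (2011).
\bibitem{aps} A. Ashtekar, T. Paw{\l}owski, and P. Singh, Phys. Rev. D
{\bf 74}, 084003 (2006).
\bibitem{acs} A. Ashtekar, A. Corichi, and P. Singh, Phys. Rev. D
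{\bf 77}, 024046 (2008).
\bibitem{mmo} M. Mart\'{\i}n-Benito, G.A. Mena Marug\'an, and J.
Olmedo, Phys. Rev. D {\bf 80}, 104015 (2009),
\texttt{arXiv:0909.2829}.
\bibitem{mmp} M. Mart\'{\i}n-Benito, G.A. Mena Marug\'an, and T.
Paw{\l}owski, Phys. Rev. D {\bf 80}, 084038 (2009),
\texttt{arXiv:0906.3751}.
\bibitem{kp} W. Kami\'nski and T. Paw{\l}owski, Phys. Rev. D {\bf 81},
084027 (2010), \texttt{arXiv:1001.2663}.
\bibitem{mop} G.A. Mena Marug\'an, J. Olmedo, and T. Paw{\l}owski,
Phys. Rev. D {\bf 84}, 064012 (2011), \texttt{arXiv:1108.0829}.
\bibitem{kale} W. Kami\'nski and J. Lewandowski, Classical Quantum
Gravity {\bf 25}, 035001 (2008).
\bibitem{yaf} D.R. Yafaev, {\it Spectral analysis of Jacobi operators
and asymptotic behavior of orthogonal polynomials},
\texttt{arXiv:2202.02087}.
\bibitem{ger} J.S. Geronimo, {\it WKB and turning point theory for
second order difference equations: external fields and strong
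asymptotics for orthogonal polynomials}, \texttt{arXiv:0905.1684}.
\bibitem{fk} A. Fedotov and F. Klopp, {\it The complex WKB method for
difference equations and Airy functions}, \texttt{arXiv:1810.04918};
{\it WKB asymptotics of meromorphic solutions of difference
equations}, \texttt{arXiv:1903.02224}.
\bibitem{craig} D.A. Craig, Classical Quantum Gravity {\bf 30}, 035010
(2013), \texttt{arXiv:1207.5601}.
\bibitem{bpv} J.F. Barbero G., T. Paw{\l}owski, and E.J.S.
Villase\~nor, Phys. Rev. D {\bf 90}, 067505 (2014).
\bibitem{koz} J. Kozicki and T. Paw{\l}owski, {\it Integral Hilbert
spaces and the dynamics of loop quantum cosmos},
\texttt{arXiv:2608.02798}.
\bibitem{bf} V. Buslaev and A. Fedotov, {\it On the difference
equations with periodic coefficients},
\texttt{arXiv:math-ph/0206020}.
\end{thebibliography}

\end{document}
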